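\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\colim}{\mathrm{colim}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\kos}{/\!\!/}

\title[Existence of ``derived'' deformations]{On the (non)existence of ``derived'' deformations of dg algebras}
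\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keller, Lowen and Nicol\'as found curved deformations of dg algebras $A$ for which no ``derived'' category deforms $D(A)$. We determine exactly when this happens, over any Artinian local ring. A deformation has a sequence of curvature classes in $H^*(A)$, and a ``derived'' deformation in which short exact sequences give triangles exists if and only if each class is nilpotent. The same classes decide when the ``derived'' categories vanish. If $H^*(A)$ is bounded above and the residue characteristic is positive, we show that a compact generator of $D(A)$ lifts to the deformation. In characteristic zero this fails, already for an algebra of dimension four.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a dg algebra over a field $k$, and let $B$ be a curved deformation of $A$ over an Artinian local ring $R$. Modules over $B$ have no cohomology, so a ``derived'' category of $B$ has to be defined by choosing a class of ``acyclic'' modules. Keller, Lowen and Nicol\'as \cite{KLN} proposed three axioms for this class: it should contain the totalizations of short exact sequences (A1), and it may be required to be closed under coproducts (A2) or products (A3). The ``derived'' category \emph{deforms} $D(A)$ if an $A$-module is ``acyclic'' over $B$ precisely when it is acyclic. In \cite[Proposition 3.7]{KLN}, they considered $A = k[u]$ and $A = k[u,u^{-1}]$, deformed by the curvature $\epsilon u$. They proved that no ``derived'' deformation satisfies (A1), and that in the second case (A1) and (A2) force the ``derived'' category to vanish.

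Later work on this ``curvature problem'' has taken two directions. In the first, new categories are constructed. Positselski's semiderived category \cite{Pweak} can still vanish, while the filtered derived category of Lehmann and Lowen \cite{LL, Le} avoids vanishing by giving up (A1). In the second, one looks for conditions under which the curvature can be removed by changing the generator of $D(A)$ \cite{KL, Lurie, LVdB, BKP}. The results closest to ours are due to Lowen and Van den Bergh \cite{LVdB}, who work in characteristic zero. Over $k[[t]]$, they remove the curvature if its first order term is nilpotent in $H^*(A)$. Over $k[t]/t^{n+1}$, they do so if $H^*(A)$ is bounded above and the deformation extends to the next order.

In this paper we give a necessary and sufficient condition for the existence of ``derived'' deformations, with no restriction on $A$, on $R$, or on the characteristic. In \S\ref{parclasses} we define \emph{curvature classes} $c_y \in H^*(A)$, indexed by the nilpotent generators $y$ of the algebra $\mathrm{Tor}^R(k,k)$. Our main result is that \emph{a ``derived'' deformation satisfying (A1) exists if and only if every curvature class is nilpotent} (Theorem \ref{thmmain}). More precisely, an $A$-module is forced to become ``acyclic'' exactly when its Koszul object on finitely many of these classes is acyclic (Theorem \ref{thmmodules}). This also tells us when the ``derived'' categories vanish. The first curvature classes are the first order terms of the curvature. If $R$ is not a field, these suffice for all deformations over $R$ if and only if $R$ is a complete intersection of residue characteristic zero (Corollary \ref{corci}).

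In \S\ref{parhop} we turn to the other two axioms. Either one can be added to (A1) if $R$ is such a complete intersection and the first order classes are nilpotent, or if $H^*(A)$ is bounded above (Theorem \ref{thmone}). Whether both can always be added for bounded above $H^*(A)$ depends only on the characteristic of $k$. If it is positive they can, and a compact generator of $D(A)$ even lifts to $B$ (Theorem \ref{thmp}). If it is zero, then over every $R \neq k$ there is a deformation for which the three axioms force vanishing (Theorem \ref{thmzero}). For general $A$ and $R$ we do not obtain a criterion for (A2) or (A3), and Example \ref{extwo} shows that nilpotence is not enough for (A2). Finally, \S\ref{parlit} compares the results with constructions from the literature.

The proofs are elementary, apart from standard facts about Tate resolutions. The lifts of \S\ref{parlift} are a variant of the higher homotopies of Shamash and Eisenbud \cite{Eis}, and Koszul objects are used as in support theory \cite{BIK}. The proof of the main theorem combines a vanishing line with a descent along periodicity operators. This strategy is borrowed from the nilpotence theorem of Devinatz, Hopkins and Smith \cite{DHS}.

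\section{The curvature classes of a deformation}\label{parclasses}

\subsection{Curved deformations and ``derived'' categories}\label{parax}
Throughout, $R$ is a commutative Artinian local ring with maximal ideal $\mm$ and residue field $k$. It need not contain a field. Unadorned tensor products are over $R$, and the Koszul sign rule is in force.

A cdg $R$-algebra is a graded $R$-algebra $B$ with a derivation $d$ of degree $1$ and an element $c \in B^2$ such that $dc = 0$ and $d^2 = [c,-]$. A $B$-module is a graded left module $N$ with a derivation $d_N$ of degree $1$ such that $d_N^2 = c$. The graded $B$-linear maps between two modules form a complex $\Hom_B(N,N')$. We write $\Mod(B)$ for the abelian category of modules and $\underline{\Mod}(B)$ for the homotopy category.

We fix a dg $k$-algebra $A$ and a \emph{deformation} $B$ of $A$ over $R$. This is a cdg $R$-algebra with $R$-free components such that $c \in \mm B$ and $B/\mm B = A$. Dg $A$-modules are regarded as $B$-modules killed by $\mm$.

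As in \cite[\S 3]{KLN}, a \emph{``derived'' category} of $B$ is the quotient $D_?(B)$ of $\underline{\Mod}(B)$ by a thick subcategory $\aaa_?$. We consider the following conditions.
\begin{enumerate}
\item[(A1)] The totalization of any short exact sequence of $\Mod(B)$ lies in $\aaa_?$.
\item[(A2)] Coproducts of objects of $\aaa_?$ lie in $\aaa_?$.
\item[(A3)] Products of objects of $\aaa_?$ lie in $\aaa_?$.
\item[(Bw)] Acyclic $A$-modules lie in $\aaa_?$.
\end{enumerate}
Under (A1), short exact sequences give triangles in $D_?(B)$. We call $D_?(B)$ a \emph{``derived'' deformation} of $D(A)$ if the $A$-modules in $\aaa_?$ are exactly the acyclic ones.

Let $\aaa_{\min}$ be the smallest thick subcategory satisfying (A1) and (Bw), and let $D_{\min}(B)$ be the quotient. A ``derived'' deformation satisfying (A1) exists if and only if $D_{\min}(B)$ is one.

\subsection{The Tate resolution}\label{partate}
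An element of degree $-j$ is said to have \emph{height} $j$, and we write $V_j = V^{-j}$. We fix an acyclic closure $(F,\partial)$ of $k$ over $R$. The following facts are due to Tate, Assmus, Gulliksen and Schoeller; see \cite[\S\S 6.1, 6.3, 7.3]{Av} and \cite{GL}.

The dg algebra $F = R\langle X \rangle$ is obtained by adjoining a finite set $X_j$ of variables in each height $j \geq 1$. These are exterior variables for odd $j$ and divided power variables for even $j$. The algebra $F$ has divided powers, it is a free resolution of $k$, and $\partial F \subseteq \mm F$. The subalgebra $K = R\langle X_1 \rangle$ is the Koszul complex on minimal generators $t_1, \dots, t_g$ of $\mm$. The set $X_2$ corresponds to a basis of $H_1(K)$, and it is empty only if $R$ is a field. Finally, $R$ is a complete intersection if and only if $X_3$ is empty, and then $X = X_1 \cup X_2$.

The algebra $\Gamma = F/\mm F = \mathrm{Tor}^R(k,k)$ has zero differential, and it decomposes as
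$$\Gamma = \bigotimes_{y \in Y} \Gamma_y, \qquad \Gamma_y = k[y]/(y^{q(y)}).$$
The set $Y$ consists of the following elements:
\begin{enumerate}
\item the odd variables, with $q = 2$;
\item if $\mathrm{char}(k) = 0$, the even variables, with $q = \infty$ (no relation);
\item if $\mathrm{char}(k) = p > 0$, the divided powers $x^{(p^l)}$, $l \geq 0$, of the even variables, with $q = p$.
\end{enumerate}
It is finite in each height. We call $y$ \emph{truncated} if $q(y) < \infty$. For $S \subseteq Y$, we regard $\Gamma_S = \bigotimes_{y \in S} \Gamma_y$ as a quotient of $\Gamma$. Graded $\Gamma$-modules are regarded as dg $F$-modules with zero differential.

For $j \geq 0$ we also use the dg algebra
$$F^{(j)} = F/(F_{>j} + \partial F_{j+1}).$$
The map $F^{(j)} \lra k$ is a quasi-isomorphism, and $F^{(j)}/\mm F^{(j)} = \Gamma/\Gamma_{>j}$.

\begin{lemma}\label{lembounded}
Let $L$ be a dg $R$-algebra in degrees $\leq 0$ with $L^0 = R$ and $H^0(L) = k$. A bounded acyclic dg $L$-module has a finite filtration whose subquotients are contractible complexes of $k$-vector spaces on which $L$ acts through $k$.
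\end{lemma}

\begin{proof}
The canonical truncations $\tau_{\leq n}$ are submodules, so we may assume that the module is a two term complex $1: U \lra U$. Filtering by the powers of $\mm$, we may assume that $\mm U = 0$. For $\theta \in L^{-1}$ and $u$ in the top degree, we have $d(\theta u) = (\partial \theta)u = 0$, whence $\theta u = 0$.
\end{proof}

\subsection{Lifts of modules}\label{parlift}
An $A$-module need not lift to $B$, but a graded free one does lift after tensoring with $F$. For a graded $R$-module $U$, let $F \hot U$ be the graded module with components $\prod_j F_j \otimes U^{n+j}$. For a dg $A$-module $M$ which is graded free, let $\tilde{M}$ be the graded free $B$-module on the same basis.

\begin{definition}
A \emph{lift} of $M$ is an operator $D = \partial + \nabla + \sum_{j \geq 1} \alpha_j$ on $F \hot \tilde{M}$ with $D^2 = c$. Here $\nabla$ is a derivation of degree $1$ of $\tilde{M}$ reducing to $d_M$, and $\alpha_j \in F_j \otimes \End_B(\tilde{M})^{j+1}$.
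\end{definition}

\begin{lemma}\label{lemlift}
Let $M$ and $M'$ be graded free dg $A$-modules.
\begin{enumerate}
\item The module $M$ has a lift, in which $\nabla$ may be prescribed.
\item Given lifts $D$, $D'$ and a morphism $f: M \lra M'$, there is an $\tilde{f} \in F \hot \Hom_B(\tilde{M},\tilde{M}')$ of degree $0$ which reduces to $f$ and satisfies $D'\tilde{f} = \tilde{f}D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\Hom_B(\tilde{M},\tilde{M}')^n$ is a product of free $R$-modules, and each $F_j$ is finite free. Hence $F \otimes \Hom_B(\tilde{M},\tilde{M}')^n$ is a resolution of $\Hom_A(M,M')^n$.

(1) A derivation $\nabla$ is obtained by lifting $d_M$ on a basis. Suppose $\alpha_1, \dots, \alpha_j$ are chosen, and put $D = \partial + \nabla + \alpha$ with $\alpha = \alpha_1 + \dots + \alpha_j$. The operator
\begin{equation}\label{eqtheta}
\Theta = D^2 - c = (\nabla^2 - c) + [\partial + \nabla, \alpha] + \alpha^2
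\end{equation}
belongs to $F \hot \End_B(\tilde{M})$. Assume that its components $\Theta_l \in F_l \otimes \End_B(\tilde{M})$ vanish for $l < j$. If $j = 0$, then $\Theta_0$ reduces to $d_M^2 = 0$. If $j > 0$, the identity $[D,\Theta] = 0$ gives $\partial \Theta_j = 0$. In both cases $\Theta_j = -\partial \alpha_{j+1}$ for some $\alpha_{j+1}$. Adding $\alpha_{j+1}$ to $D$ kills $\Theta_j$ and does not change the lower components.

(2) Start from any $f_0$ lifting $f$. The error $\Theta = D'\tilde{f} - \tilde{f}D$ satisfies $D'\Theta + \Theta D = 0$, and its components are killed successively in the same way.
\end{proof}

Fix a lift of $M$. For a dg $F$-module $V$ with $V^n = 0$ for $n \ll 0$, put
$$V \star M = \Big(V \otimes \tilde{M},\ d_V + \nabla + \sum_j \alpha_j\Big).$$
The sum is finite on each element, and the computation \eqref{eqtheta} shows that $V \star M$ is a $B$-module. The functor $- \star M$ is exact and commutes with shifts, and $\tilde{f}$ induces a natural transformation $- \star M \lra - \star M'$. If $F$ acts on $V$ through $k$, then $V \star M = V \otimes_k M$. A short exact sequence of $\Gamma$-modules goes to a graded split sequence of $A$-modules.

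A lift of $A$ itself has the form $D(x) = dx + (-1)^{|x|}x\alpha$, where $d$ now denotes the total predifferential of $F \hot B$. Here $\alpha = \sum_{j \geq 0} \alpha_j \in F \hot B$ is any element of degree $1$ with
\begin{equation}\label{eqmc}
\alpha_0 \in \mm B, \qquad d\alpha - \alpha^2 = c.
\end{equation}
If $V$ is a finite dimensional graded $\Gamma$-module, then $V \star A$ is a finite graded split extension of shifts of $A$. It is therefore homotopically projective and compact in $D(A)$.

\subsection{Curvature classes}
Let $y \in Y$ be truncated, of height $e$, and put $q = q(y)$. Let $\eta_y$ be the exact sequence of $\Gamma$-modules
\begin{align*}
& 0 \lra k[e] \lra \Gamma_y \lra k \lra 0 && \text{if } q = 2,\\
& 0 \lra k[qe] \lra \Gamma_y[e] \stackrel{y}{\lra} \Gamma_y \lra k \lra 0 && \text{if } q > 2.
\end{align*}
Put $n_y = e+1$ in the first case and $n_y = qe+2$ in the second. The connecting morphism of $\eta_y \star M$ (for $q > 2$, the composition of the two connecting morphisms) is a morphism
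$$\kappa_y(M): M \lra M[n_y]$$
in $\underline{\Mod}(A)$.

\begin{definition}
The \emph{curvature classes} of $B$ are the elements $c_y = \kappa_y(A) \in H^{n_y}(A)$, for $y$ truncated.
\end{definition}

These classes can be read off from a solution of \eqref{eqmc}. If $\sum_{0<l<q} y^l a_l$ is the image of $\alpha$ in $\Gamma_y \otimes_k A$, then following $1 \in A$ through the connecting maps gives
\begin{equation}\label{eqexplicit}
c_y = \pm[a_1] \quad (q = 2), \qquad\quad c_y = \pm\Big[\sum_{0<l<q} a_l a_{q-l}\Big] \quad (q > 2).
\end{equation}
Write $c = \sum_i t_i \phi_i$ with $\phi_i \in B^2$. If we take $\alpha_0 = 0$, then $\partial \alpha_1 = c$. So the $c_y$ with $y \in X_1$ are, up to sign, the classes of the reductions of the $\phi_i$ in $H^2(A)$. We call them the \emph{first order classes}.

\begin{proposition}\label{propkappa}
Let $y$ be truncated.
\begin{enumerate}
\item The morphisms $\kappa_y(M)$ do not depend on the lifts, and they define a natural transformation on $D(A)$. On each $H^n(M)$, the induced map is multiplication by $c_y$ up to sign. In particular, $c_y$ commutes up to sign with the homogeneous elements of $H^*(A)$.
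\item For graded free $M$, the morphism $\kappa_y(M)$ is zero in every $D_?(B)$ satisfying (A1).
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma \ref{lemlift}(2), a morphism $M \lra M'$ extends to a morphism $\eta_y \star M \lra \eta_y \star M'$. This gives naturality and independence of the lift, and we pass to $D(A)$ by means of semifree resolutions. Shifting a lift shows that $\kappa_y(A[-n]) = \pm\kappa_y(A)[-n]$. The remaining claims follow from naturality with respect to morphisms $A[-n] \lra M$.

(2) For large $j$, the map $F^{(j)} \lra k$ factors through $\Gamma_y$. Its kernel is bounded and acyclic. By Lemma \ref{lembounded}, the kernel of $F^{(j)} \star M \lra M$ is a finite extension of contractible modules, so this map is invertible in $D_?(B)$. Hence $\Gamma_y \star M \lra M$ is a split epimorphism in $D_?(B)$. Its connecting morphism, through which $\kappa_y(M)$ factors, is therefore zero.
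\end{proof}

For $M \in D(A)$, let $M \kos y$ be the cone of $\kappa_y(M)$. By iteration we obtain the \emph{Koszul objects} $M \kos (y_1, \dots, y_r)$. For $r = 0$ this is $M$.

\section{``Derived'' deformations via ``acyclic'' objects}\label{parmain}

\subsection{The nilpotence theorem}
We can now state the main result.

\begin{theorem}\label{thmmain}
Let $B$ be a deformation of a dg algebra $A$ over an Artinian local ring.
\begin{enumerate}
\item There is a ``derived'' deformation $D_?(B)$ of $D(A)$ satisfying (A1) if and only if every curvature class $c_y$ is nilpotent in $H^*(A)$.
\item All ``derived'' categories of $B$ satisfying (A1) and (Bw) vanish if and only if $A \kos (y_1, \dots, y_r)$ is acyclic for some distinct truncated $y_1, \dots, y_r$.
\end{enumerate}
\end{theorem}

We will deduce it from a description of the $A$-modules in $\aaa_{\min}$. Fix a lift of $A$. Let $\GG$ be the category of graded $\Gamma$-modules $V$ for which all the quotients $V_{\leq j} = V/V_{>j}$ are finite dimensional. For an $A$-module $M$ and $V \in \GG$, put
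$$h_M(V) = \colim_j\, H^*\Hom_A(V_{\leq j} \star A, M).$$
This is a homological functor of $M \in D(A)$, and $h_M(k) = H^*(M)$. It is contravariant in $V$. Since $V \mapsto V_{\leq j}$ is exact, short exact sequences in $\GG$ give natural long exact sequences.

\begin{theorem}\label{thmmodules}
For a dg $A$-module $M$, the following are equivalent:
\begin{enumerate}
\item $M \in \aaa_{\min}$;
\item $h_M(\Gamma_S) = 0$ for some finite $S \subseteq Y$;
\item $M \kos (y_1, \dots, y_r)$ is acyclic for some distinct truncated $y_1, \dots, y_r$, with $r \geq 0$.
\end{enumerate}
\end{theorem}

\begin{proof}
That (1) implies (2) is Lemma \ref{lemline} below.

Assume (2). Let $y_1, \dots, y_r$ be the truncated elements of $S$, and put $M' = M \kos (y_1, \dots, y_r)$. As $M'$ is built from $M$ by cones, $h_{M'}(\Gamma_S) = 0$. For any $N \in D(A)$, the module $H^*(N \kos y)$ is an extension of the kernel and the cokernel of $c_y$ on $H^*(N)$, so it is killed by $c_y^2$. The modules on whose cohomology $c_y$ acts nilpotently are closed under cones. Hence each $c_{y_i}$ acts nilpotently on $H^*(M')$, and $M'$ is acyclic by Lemma \ref{lemdescent}.

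Assume (3). By (Bw) we may take $M$ semifree, and then the successive cones are semifree as well. By Proposition \ref{propkappa}(2), a shift of $M$ is a direct summand of $M \kos (y_1, \dots, y_r)$ in $D_{\min}(B)$. The latter object is zero by (Bw), so (1) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
(1) If all the $c_y$ are nilpotent, then every $A$-module in $\aaa_{\min}$ is acyclic by Theorem \ref{thmmodules} and Lemma \ref{lemdescent}. Suppose that $c_y$ is not nilpotent, and let $M$ be the homotopy colimit of the sequence $A \lra A[n_y] \lra A[2n_y] \lra \cdots$ given by $c_y$. By Proposition \ref{propkappa}(1), we have $H^*(M) = H^*(A)[c_y^{-1}] \neq 0$, and $\kappa_y(M)$ is a quasi-isomorphism. So $M \kos y$ is acyclic and $M \in \aaa_{\min}$.

(2) If $D_{\min}(B) = 0$, apply Theorem \ref{thmmodules} to $A$. Conversely, suppose that a Koszul object of $A$ is acyclic. Then $h_A(\Gamma_S) = 0$ for a finite $S$, and by Lemma \ref{lemdescent} we may assume that all elements of $S$ are truncated. Now $Q = \Gamma_S \star A$ is a finite graded split extension of shifts of $A$, and $\Hom_A(Q,A)$ is acyclic. So $\Hom_A(Q,Q)$ is acyclic and $Q$ is contractible. Thus $h_M(\Gamma_S) = 0$ for every $M$, and all $A$-modules lie in $\aaa_{\min}$. By the $\mm$-adic filtration, so do all $B$-modules.
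\end{proof}

It remains to prove the lemmas. Put $P_j = F^{(j)} \star A$.

\begin{lemma}\label{lemuniform}
For every $N \in \aaa_{\min}$ there is an $n \geq 0$ such that
$$H^*\Hom_B(P_j,N) \lra H^*\Hom_B(P_{j+n},N)$$
is zero for all $j \geq 0$.
\end{lemma}

\begin{proof}
The modules with this property form a thick subcategory: if $n$ and $n'$ work for two terms of a triangle, then $n+n'$ works for the third. It contains the acyclic $A$-modules, because $P_j/\mm P_j = \Gamma_{\leq j} \star A$ is homotopically projective.

Let $N$ be the totalization of $0 \lra N_1 \lra N_2 \lra N_3 \lra 0$. By left exactness, $\Hom_B(P_j,N)$ is naturally quasi-isomorphic to a shift of
$$Q_j = \mathrm{Coker}\big(\Hom_B(P_j,N_2) \lra \Hom_B(P_j,N_3)\big).$$
As a map of graded modules, $P_{j+1} \lra P_j$ factors through the free $B$-module $(F/F_{>j}) \otimes B$. Hence $Q_j \lra Q_{j+1}$ is zero, and $n = 1$ works for $N$.
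\end{proof}

\begin{lemma}\label{lemline}
Let $M$ be an $A$-module in $\aaa_{\min}$, and let $n$ be as in Lemma \ref{lemuniform}. If $S$ is the set of all $y \in Y$ of height at most $n$, then $h_M(\Gamma_S) = 0$.
\end{lemma}

\begin{proof}
By hypothesis, the maps $h_M(\Gamma_{\leq j}) \lra h_M(\Gamma_{\leq j+n})$ vanish. Taking shifts and finite sums, we see that $h_M(U_{\leq j}) \lra h_M(U_{\leq j+n})$ vanishes for every free $U \in \GG$.

Say that an element of $h_M(V)$ has \emph{level} $j$ if it comes from $h_M(V_{\leq j})$. Consider an exact sequence $0 \lra V' \lra U \lra V \lra 0$ in $\GG$ with $U$ free. The image in $h_M(V_{\leq j+n})$ of an element of $h_M(V_{\leq j})$ dies in $h_M(U_{\leq j+n})$, so it comes from $h_M(V'_{\leq j+n})$. Thus an element of level $j$ in $h_M(V)$ is the image, under the connecting map, of an element of level $j+n$ in $h_M(V')$.

Write $\Gamma = \Gamma_S \otimes_k \Gamma'$ with $\Gamma' = \Gamma_{Y \setminus S}$. Define $\Gamma'$-modules by $W(0) = k$ and
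$$W(r+1) = \mathrm{Ker}\big(\Gamma' \otimes_k W(r) \lra W(r)\big).$$
As a graded vector space, $W(r) \cong (\Gamma'_{>0})^{\otimes r}$, which lies in heights $\geq r(n+1)$. The modules $V(r) = \Gamma_S \otimes_k W(r)$ are successive syzygies of $V(0) = \Gamma_S$ over $\Gamma$. Hence an element of level $j$ in $h_M(\Gamma_S)$ comes from $h_M(V(r)_{\leq j+rn})$ for every $r$. For $r > j$ we have $V(r)_{\leq j+rn} = 0$, so the element is zero.
\end{proof}

\begin{lemma}\label{lemdescent}
Let $S \subseteq Y$ be finite with $h_M(\Gamma_S) = 0$, and let $y \in S$. If $y$ is not truncated, or if $c_y$ acts nilpotently on $H^*(M)$, then $h_M(\Gamma_{S \setminus \{y\}}) = 0$. In particular, if $c_y$ acts nilpotently on $H^*(M)$ for all truncated $y \in S$, then $M$ is acyclic.
\end{lemma}

\begin{proof}
Put $T = S \setminus \{y\}$. If $y$ is not truncated, then multiplication by $y$ on $\Gamma_S$ is injective with cokernel $\Gamma_T$, and the claim follows.

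Let $y$ be truncated. For a $\Gamma_T$-module $W \in \GG$, the connecting maps of the sequence $W \otimes_k \eta_y$ give an operator $\omega_W$ of degree $n_y$ on $h_M(W)$, natural in $W$. If $W$ is a shift of $k$, it is multiplication by $c_y$ up to sign, so it is nilpotent. By induction on the dimension, $\omega_W$ is nilpotent for finite dimensional $W$. In general, each element of $h_M(W)$ comes from some $h_M(W_{\leq j})$, so it is killed by a power of $\omega_W$.

For $W = \Gamma_T$, the middle terms of $W \otimes_k \eta_y$ are shifts of $\Gamma_S$. Hence $\omega_W$ is also bijective, and $h_M(\Gamma_T) = 0$.
\end{proof}

\subsection{First order classes and complete intersections}
One may ask whether the first order classes alone decide the question.

\begin{corollary}\label{corci}
If $R$ is not a field, the following are equivalent:
\begin{enumerate}
\item $R$ is a complete intersection and $\mathrm{char}(k) = 0$;
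\item every deformation over $R$ whose first order classes are nilpotent admits a ``derived'' deformation satisfying (A1).
\end{enumerate}
\end{corollary}

\begin{proof}
By \S\ref{partate}, condition (1) says that $X_1$ is the set of all truncated generators. Now apply Theorem \ref{thmmain} and Proposition \ref{prophigher} below.
\end{proof}

\begin{example}
Let $R = k[t]/t^{n+1}$ with $n \geq 1$, and let $\phi \in H^2(A)$ be the first order class. If $\phi$ is not nilpotent, no ``derived'' deformation satisfies (A1). If $\phi$ is invertible, then $D_{\min}(B) = 0$. In characteristic zero both converses hold. For $A = k[u]$ or $k[u,u^{-1}]$ and $\phi = u$, we recover \cite[Proposition 3.7]{KLN} over a field. Indeed, (Bw) is automatic for $k[u,u^{-1}]$, whose acyclic modules are contractible.
\end{example}

\begin{proposition}\label{prophigher}
Over every $R$, there is a deformation for which the first order classes are nilpotent and no other curvature class is.
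\end{proposition}

\begin{proof}
Let $\mu$ run through the divided power monomials $\neq 1$ in the variables of height $\geq 2$. Together with $1$, they form a $K$-basis of $F$. Let $B$ be the tensor product of $K$ with the free associative $R$-algebra on elements $a_\mu$ of degree $1 - |\mu|$. Consider
$$\beta = \sum_\mu \mu a_\mu \ \in\ F \hot_K B = B \times \prod_\mu \mu B.$$
In the equation $d\beta - \beta^2 = c$, the coefficient of $1$ defines an element $c \in \mm K_{>0}B$, and the coefficient of $\mu$ defines $da_\mu$. These are finite sums because $K$ is bounded. We obtain a derivation $d$ of $B$ extending $\partial$. Applying $d$ to the equation gives $d^2\beta = dc + [c,\beta]$, that is, $dc = 0$ and $d^2 a_\mu = [c,a_\mu]$.

Thus $B$ is a deformation of $A = (K/\mm K) \otimes_k \Omega$. Here $\Omega$ is the cobar construction on the graded dual of $\Gamma' = F \otimes_K k$, so $H^*(\Omega) = \Ext_{\Gamma'}(k,k)$. The first order classes are represented in the nilpotent ideal $K_{>0}A$.

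To find a lift of $A$, we extend $w \mapsto 1 \otimes w$ on $K$ to a morphism of dg algebras with divided powers $\sigma: F \lra F \otimes K$. The kernel $I$ of $F \otimes K \lra k \otimes K$ is acyclic. Suppose $\sigma$ is defined on the variables preceding $x$. Then $\sigma(\partial x)$ is a cycle in $\mm(F \otimes K) \subseteq I$, and we let $\sigma(x) \in I$ be a primitive. All the $\sigma(\mu)$ then lie in $I$, and $\alpha = \sum \sigma(\mu)a_\mu \in F \hot B$ satisfies \eqref{eqmc}.

The composition of $\sigma$ with the multiplication $F \otimes K \lra F$ lifts the identity of $k$ to its minimal resolution, so it is bijective. Being $K$-linear, it induces an automorphism $\bar{\sigma}$ of $\Gamma'$. The image of $\alpha$ in $\Gamma' \hot \Omega$ is $\sum \bar{\sigma}(\mu)a_\mu$. Let $y \notin X_1$ be truncated. By \eqref{eqexplicit}, the image of $c_y$ in $H^*(\Omega)$ is, up to sign, the Yoneda class of $\eta_y$ restricted along
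$$\Gamma' \stackrel{\bar{\sigma}}{\lra} \Gamma' \lra \Gamma_y.$$
This algebra map has a section, so restriction is injective on $\Ext(k,k)$. Since $\eta_y$ is the periodicity class of the minimal resolution of $k$ over $\Gamma_y$, it is not nilpotent. Hence neither is $c_y$.
\end{proof}

\section{``Derived'' deformations with coproducts and products}\label{parhop}

\subsection{Adding one of the axioms}\label{parone}
For a graded projective $B$-module $G$, let $\aaa_G$ be the class of modules $N$ for which $\Hom_B(G,N)$ is acyclic. As noted in \cite[Proposition 4.3]{KLN}, it is thick and satisfies (A1) and (A3), because $\Hom_B(G,-)$ is exact and preserves products. It also satisfies (A2) if $G$ is finitely generated. For an $A$-module $M$, we have $\Hom_B(G,M) = \Hom_A(G/\mm G,M)$.

We will use lifts $\alpha \in F' \hot B$ of $A$, where $F'$ is a dg subalgebra of $F$. For such a lift, $V \star A$ depends only on the action of $F'$, and it is defined for all dg $F'$-modules $V$ with $V^n = 0$ for $n \ll 0$.

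\begin{theorem}\label{thmone}
Assume one of the following:
\begin{enumerate}
\item[(a)] $H^*(A)$ is bounded above;
\item[(b)] $R$ is a complete intersection, $\mathrm{char}(k) = 0$, and the first order classes are nilpotent.
\end{enumerate}
Then there is a ``derived'' deformation satisfying (A1) and (A2), and there is one satisfying (A1) and (A3).
\end{theorem}

\begin{proof}
Positive characteristic is covered by Theorem \ref{thmp} below, so let $\mathrm{char}(k) = 0$. In both cases all curvature classes are nilpotent. Moreover, $A$ has a lift over a dg subalgebra $F' = R\langle S \rangle$ with $S \subseteq X$ finite. In case (b) we take $S = X$, and in case (a) we use Lemma \ref{lemsmall}.

For (A2), let $\aaa_?$ consist of the $N$ with $\colim_j H^*\Hom_B(P_j,N) = 0$. This class is thick, and it contains $\aaa_{\min}$ by Lemma \ref{lemuniform}. It is closed under coproducts because the $P_j$ are finitely generated. An $A$-module $M$ in $\aaa_?$ has $h_M(\Gamma) = 0$. Since $\Gamma_S$ is a direct summand of $\Gamma$ over $F'$, we get $h_M(\Gamma_S) = 0$. So $M$ is acyclic by Lemma \ref{lemdescent}.

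For (A3), take $\aaa_G$ with $G = (F')^\vee \star A$, where $(F')^\vee$ is the graded $R$-dual. Then $G/\mm G = \Gamma_S^\vee \star A$, with $\Gamma_S^\vee$ the graded $k$-dual. This module is semifree, so (Bw) holds. Let $M \in \aaa_G$ be an $A$-module, and let $T$ be the set of odd variables in $S$. For an even $y \in S$, multiplication by $y$ on $\Gamma_S^\vee$ is surjective with kernel $\Gamma_{S \setminus \{y\}}^\vee$. Removing the even variables one at a time, we find that $\Hom_A(\Gamma_T^\vee \star A,M)$ is acyclic. As $\Gamma_T$ is an exterior algebra, $\Gamma_T^\vee$ is a shift of $\Gamma_T$. So $h_M(\Gamma_T) = 0$, and $M$ is acyclic by Lemma \ref{lemdescent}.
\end{proof}

\begin{lemma}\label{lemsmall}
Suppose $H^n(A) = 0$ for $n > s$, where $s \geq 1$. If a dg $R$-subalgebra $F' \subseteq F$ contains $F_j$ for all $j \leq s+1$, then \eqref{eqmc} has a solution in $F' \hot B$.
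\end{lemma}

\begin{proof}
Define $F'^{(j)}$ as for $F$. Then $F' \hot B$ is the limit of the $F'^{(j)} \otimes B$. Since $F'^{(s)} = F^{(s)}$, there is a solution over $F'^{(s)}$. It suffices to lift solutions along $F'^{(j+1)} \lra F'^{(j)}$ for $j \geq s$.

The kernel of this map has finite length and lies in heights $\geq s$. In a non-zero dg $F'$-module of finite length, the elements killed by $\mm + F'_{>0}$ form a non-zero subcomplex, which contains a non-zero cycle. So our map is a composition of surjections of dg algebras with kernels $I \cong k[l]$, $l \geq s$.

For one such surjection, lift a given solution to any element $\alpha$ of degree $1$. The error $\Theta = d\alpha - \alpha^2 - c$ lies in $I \otimes B = A[l]$. We have $d\Theta = \alpha\Theta - \Theta\alpha = 0$, because $\alpha$ has coefficients in $\mm + F'_{>0}$. Since $H^{l+2}(A) = 0$, we can write $\Theta = d\beta$ with $\beta \in I \otimes B$. Then $\alpha - \beta$ is a solution.
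\end{proof}

Without hypotheses such as (a) or (b), nilpotence does not give (A2).

\begin{example}\label{extwo}
Let $\mathrm{char}(k) = 2$ and $R = k[\epsilon]$. Take the commutative algebra
$$A = k[a_1, a_2, \dots]/(a_1^2, a_2^2, \dots), \qquad |a_j| = j+1,$$
and let $B = A[\epsilon]$ with $da_j = \epsilon a_{j+1}$ and $c = \epsilon a_1$. The resolution $F$ has a monomial basis $(f_j)_{j \geq 0}$ with $\partial f_j = \epsilon f_{j-1}$, and $Y = \{f_1, f_2, f_4, \dots\}$. The element $\alpha = \sum_{j \geq 1} f_j a_j$ satisfies \eqref{eqmc}. So the curvature classes are $a_1, a_2, a_4, \dots$, and a ``derived'' deformation satisfying (A1) exists.

On the other hand, all products $a_1 a_2 a_4 \cdots a_{2^r}$ are non-zero. Hence the homotopy colimit $M$ of the sequence $A \lra A[2] \lra A[5] \lra \cdots$ given by these classes is not acyclic. Under (A1), the maps of the sequence vanish in $D_?(B)$. Under (A2), the quotient functor preserves coproducts \cite[\S 1]{BN}, so $M$ vanishes as well. Thus no ``derived'' deformation satisfies (A1) and (A2).
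\end{example}

\subsection{Lifting a generator in positive characteristic}
In positive residue characteristic, the divided powers in $F$ allow us to cut out a finite free module.

\begin{theorem}\label{thmp}
Suppose that $\mathrm{char}(k) = p > 0$ and that $H^*(A)$ is bounded above. There is a finitely generated graded free $B$-module $G$ such that $G/\mm G$ is a homotopically projective compact generator of $D(A)$. Consequently, $\aaa_G$ defines a ``derived'' deformation satisfying (A1), (A2) and (A3).
\end{theorem}

\begin{proof}
Take $s$ as in Lemma \ref{lemsmall}, and let $X'$ be the set of variables of height $\leq s+1$. Let $F'$ be the subalgebra generated by the odd $x \in X'$ and by the $x^{(i)}$ with $x \in X'$ even and $i \leq s+1$. It contains $F_j$ for $j \leq s+1$, and it is stable under $\partial$ because $\partial x^{(i)} = (\partial x)x^{(i-1)}$. Choose a lift of $A$ over $F'$.

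Choose $m$ with $p^m = 0$ in $R$, and put $r = m + v_p((s+1)!)$. Let $V \subseteq F$ be the finite free $R$-module spanned by the divided power monomials in $X'$ whose exponents are all $< p^r$. We claim that $F'V \subseteq V$. We have $x^{(i)}x^{(j)} = \binom{i+j}{i}x^{(i+j)}$. If $i \leq s+1$ and $j < p^r \leq i+j$, then $p^r$ divides
$$(j+1)(j+2)\cdots(j+i) = i!\binom{i+j}{i},$$
so the binomial coefficient is zero in $R$. This proves the claim. Since $\partial x \in F'$ for $x \in X'$, the Leibniz rule now gives $\partial V \subseteq V$.

Put $G = V \star A$. Let $T \subseteq Y$ consist of the odd $x \in X'$ and the $x^{(p^l)}$ with $x \in X'$ even and $l < r$. The natural map $V/\mm V \lra \Gamma_T$ is an isomorphism of $F'$-modules, so $G/\mm G \cong \Gamma_T \star A$. This module is homotopically projective and compact. The curvature classes have positive degree, so they are nilpotent. By Lemma \ref{lemdescent}, an $A$-module $M$ with $\Hom_A(G/\mm G,M)$ acyclic is therefore acyclic. The last assertion follows from \S\ref{parone}.
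\end{proof}

\subsection{Vanishing in characteristic zero}
We now show that Theorem \ref{thmp} fails over every base of residue characteristic zero, other than a field.

\begin{theorem}\label{thmzero}
Suppose that $\mathrm{char}(k) = 0$ and that $R$ is not a field. There is a dg algebra $A$ in degrees $\leq 3$, with $H^*(A) \neq 0$, and a deformation $B$ over $R$ whose only ``derived'' category satisfying (A1), (A2) and (A3) is zero. In particular, every finitely generated graded projective $B$-module is contractible.

For $R = k[t]/t^{n+1}$, one can take for $A$ the exterior algebra on $\theta$ and $\xi$ with zero differential, and $B = R \otimes_k A$ with
$$|\theta| = -1, \quad |\xi| = 3, \quad d\theta = t, \quad d\xi = 0, \quad c = t^n\theta\xi.$$
\end{theorem}

\begin{proof}
Choose a cycle $z \in K_1$ with non-zero class. It lies in $\mm K$, because the $t_i$ generate $\mm$ minimally. Adjoin variables to $K$, first to kill a complement of $[z]$ in $H_1(K)$, and then to kill all homology in heights $\geq 2$. This gives a graded commutative $R$-free dg algebra $L$ whose homology has basis $1, [z]$ over $k$. Put $B = L \oplus L\xi$, where $\xi$ is a closed exterior variable of degree $3$, and put $c = z\xi$. The dg algebra $A = B/\mm B$ is augmented, so $H^*(A) \neq 0$. For $R = k[t]/t^{n+1}$ we have $L = K$ and $z = t^n\theta$.

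Suppose $\aaa_?$ satisfies the three axioms. We regard dg $L$-modules as $B$-modules killed by $\xi$.

\emph{Step 1: acyclic $L$-modules lie in $\aaa_?$.} Filter such a module by its canonical truncations. The subquotients lie in $\aaa_?$ by Lemma \ref{lembounded}, and Lemma \ref{lemfilt} below applies.

\emph{Step 2: a module $N$ in $\aaa_?$.} Let $N = \prod_{i \in \Z} Bv_i$, the product being taken in graded modules, with
$$|v_i| = 2i, \qquad dv_i = zv_{i+1} - i\,\xi v_{i-1}.$$
Then $d^2 v_i = (i+1)z\xi v_i + i\,\xi z v_i = cv_i$, so $N$ is a $B$-module. In each degree, the factors with $i \ll 0$ vanish. Both $\xi N$ and $N/\xi N$ are shifts of the $L$-module $W = \prod_i Lv_i$ with $dv_i = zv_{i+1}$.

We claim that $W$ is acyclic. If $\sum_{i \geq m} l_i v_i$ is a cycle, then $l_m$ is a cycle with $[l_m][z] = 0$. So $[l_m]$ is a multiple of $[z]$, and we can remove the term $l_m v_m$ by subtracting the boundary of an element of $Rv_{m-1} + Lv_m$. Repeating this gives a primitive in the product. By Step 1, $N \in \aaa_?$.

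\emph{Step 3: $L$ lies in $\aaa_?$.} The submodules
$$N(m) = \prod_{i \geq m}(Lv_i \oplus L\xi v_{i-1})$$
form a complete and exhaustive filtration of $N$. The quotient $N(m)/N(m+1)$ is a shift of the cone of multiplication by $m$ on $L$. For $m \neq 0$ it is contractible, since $m$ is invertible in $R$. For $m = 0$ it is $L \oplus L[-1]$. By Lemma \ref{lemfilt} and Step 2, this sum lies in $\aaa_?$, and so does $L$.

\emph{Step 4: conclusion.} The acyclic modules and $L$ generate $\underline{\Mod}(L)$ as a triangulated category with coproducts. Hence all $L$-modules lie in $\aaa_?$. Any $B$-module $N'$ is an extension of the $L$-modules $N'/\xi N'$ and $\xi N'$, so $D_?(B) = 0$. Finally, if $G$ is finitely generated and graded projective, then this applies to $\aaa_G$. So $G \in \aaa_G$, and $G$ is contractible.
\end{proof}

\begin{lemma}\label{lemfilt}
Assume (A1), (A2) and (A3). Let $(N(m))_{m \in \Z}$ be a decreasing filtration of a module $N$, with $N = \bigcup N(m) = \varprojlim N/N(m)$. If $N(m)/N(m+1) \in \aaa_?$ for all $m \neq 0$, then $N \cong N(0)/N(1)$ in $D_?(B)$.
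\end{lemma}

\begin{proof}
The modules $U = \bigoplus_{m<0} N(m)/N(0)$ and $U' = \prod_{m>1} N(1)/N(m)$ lie in $\aaa_?$. The telescope sequences
$$0 \lra U \lra U \lra N/N(0) \lra 0, \qquad 0 \lra N(1) \lra U' \lra U' \lra 0$$
are exact. So $N/N(0)$ and $N(1)$ lie in $\aaa_?$.
\end{proof}

\section{Some constructions from the literature}\label{parlit}

\subsection{Morita deformations}
If $G$ is as in Theorem \ref{thmp}, then $\End_B(G)^{\mathrm{op}}$ is an uncurved dg algebra with $R$-free components. Its reduction $\End_A(G/\mm G)^{\mathrm{op}}$ is derived Morita equivalent to $A$. This is the way in which Lowen and Van den Bergh remove curvature in \cite[Theorem 1.3]{LVdB}. They construct a module $G$ of rank two over $k[t]/t^{n+1}$, in characteristic zero, assuming that the deformation extends to $k[t]/t^{n+2}$. By Theorem \ref{thmzero}, without that assumption there need not be such a module of any finite rank. By Theorem \ref{thmp}, in positive residue characteristic no such assumption is needed, and the Artinian base is arbitrary. The latter result is an infinitesimal counterpart of the theorem of Blanc, Katzarkov and Pandit on generators over $k[[t]]$. They point out in \cite[\S 1.1]{BKP} that their argument does not carry over directly to $k[\epsilon]$.

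\subsection{Absolute and filtered derived categories}
The absolute derived category $D_{\mathrm{abs}}(B)$ of \cite{Ptwo} corresponds to the smallest class satisfying (A1). The two conditions of Theorem \ref{thmmain}(2) hold if and only if the single object $A$ vanishes in $D_{\mathrm{abs}}(B)$. Indeed, an acyclic Koszul object of $A$ is homotopically projective, hence contractible, and it has a shift of $A$ as a summand in $D_{\mathrm{abs}}(B)$ by Proposition \ref{propkappa}(2). The converse follows from Theorem \ref{thmmodules}.

The filtered derived category of \cite{LL} is defined over $k[t]/t^{n+1}$ by declaring a module ``acyclic'' if its $t$-adic associated graded is acyclic. It always deforms $D(A)$ in the sense of \S\ref{parax}, at the price of (A1). Theorem \ref{thmmain} shows that this price has to be paid exactly when some curvature class is not nilpotent.

\end{document}
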